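\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\NET}{NET}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}

\title{Generic matrix nets with bounded rank\\ and the singular nets of quadrics}
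\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A net is a matrix $x_0A_0+x_1A_1+x_2A_2$. We describe the irreducible components of the sets of complex nets, and of complex symmetric nets, of any size and bounded rank. The description uses torsion-free sheaves on the projective plane and, for symmetric nets, theta characteristics on smooth plane curves. For singular $n\times n$ nets it gives an explicit list for every $n$. Without symmetry there are $n+\binom{\lfloor n/2\rfloor+1}{3}+\binom{\lceil n/2\rceil+1}{3}$ components. With symmetry the components are indexed by triples of integers, subject to two inequalities, a parity condition and two exclusions. We also compute the codimensions.
\end{abstract}

\noindent\textbf{Key words.} Matrix net, net of quadrics, bounded rank, generic structure, Fano scheme, theta characteristic

\noindent\textbf{AMS subject classifications.} 15A22, 15A21, 14M12, 14D20, 14H50

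\section{Introduction}

The generic behavior of a family of matrices of deficient rank is recorded by the irreducible components of the variety of all such families. For pencils these components are known. Waterhouse \cite{Wat} showed that the singular $n\times n$ pencils form $n$ components, and the singular symmetric ones $\lfloor (n+1)/2\rfloor$. For rank at most $r$, De Ter\'an and Dopico \cite{DD} found $r+1$ generic eigenstructures. De Ter\'an, Dmytryshyn and Dopico \cite{DDD} found $\lfloor r/2\rfloor+1$ in the symmetric case, and later treated symmetric polynomials of odd grade in one variable \cite{DDD2}. These results rest on canonical forms of Kronecker type.

For three matrices there is no such form, since their classification is a wild problem. Spaces of matrices of rank at most $3$ were classified by Atkinson \cite{At} and by Eisenbud and Harris \cite{EH}, and those of rank $4$ by Huang and Landsberg \cite{HuL}. The Fano schemes of determinantal varieties were studied by Chan and Ilten \cite{CI} and, in the symmetric case, by Mokhtar \cite{Mo}. Both papers determine all components for lines, that is, for pencils. Both leave the problem open for planes, where components appear that are not explained by a block of zeros. The singular triples also form the variety $\mathrm{SING}_{n,3}$ of Makam and Wigderson \cite{MW}. We know of no earlier determination of the components, for arbitrary $n$, for any number of matrices greater than two.

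This paper treats three matrices. Theorem \ref{main} describes the components for every size and every rank bound, with and without symmetry. A generic unstructured net drops rank at only finitely many points. Its component is determined by the torsion-free quotients of its two cokernels, and these sheaves are independent apart from two numerical relations. A generic symmetric net drops rank along a smooth curve, which plays the role of the simple eigenvalues in \cite{DDD}. This curve carries a theta characteristic, which has no counterpart for pencils.

For singular square nets, Theorems \ref{general} and \ref{quadrics} turn this into complete numerical lists. The number of components grows like $n^3$, and the first values are as follows.
\[
\begin{array}{l|ccccccc}
n&2&3&4&5&6&7&8\\\hline
\text{singular nets}&2&4&6&10&14&21&28\\
\text{singular symmetric nets}&1&2&2&4&5&7&10
\end{array}
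\]
For $n\ge3$, the canonical forms place every singular pencil in a space of singular matrices, of the same type, of dimension at least three. So nets with independent coefficients are dense, and these are also the lists of components of the Fano schemes of planes in the determinantal and symmetric determinantal hypersurfaces.

\begin{example}\label{scroll}
The quadrics containing a smooth cubic scroll in $\PP^4$ give the net
\[
M=\begin{bmatrix}0&0&x_2&0&-x_1\\0&-2x_2&0&x_1&x_0\\x_2&0&0&-x_0&0\\0&x_1&-x_0&0&0\\-x_1&x_0&0&0&0\end{bmatrix}.
\]
It has rank $4$, and its kernel is spanned by $(x_0^2,x_0x_1,x_1^2,x_0x_2,x_1x_2)^\top$. These vectors span $\CC^5$, so no congruence brings $M$ to the block anti-triangular form that every singular symmetric pencil has \cite{DDD}. Theorem \ref{quadrics} shows that $M$ lies on the only component for $n=5$ that is not of that form.
\end{example}

In corank two or more, our result is an exact correspondence and not a closed numerical list. It involves the components of a stack of torsion-free sheaves, which are classified in ranks one \cite{Fo} and two \cite{St,Wal}. In the symmetric case it also involves a nondegeneracy condition, which we evaluate in closed form only in corank one.

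The use of sheaves for spaces of bounded rank goes back to \cite{EH}, and the link between regular nets of quadrics and theta characteristics is classical \cite{Be00}. The dimension count in Lemma \ref{torsion} follows the method of \cite{DL,St,Wal}. The parity condition in Theorem \ref{quadrics} comes from an alternating form, in the spirit of Mumford's work \cite{Mu}.

Section \ref{basic} fixes notation and collects the known results that we use. Section \ref{results} treats arbitrary rank, and Section \ref{components} derives the lists for singular nets. Codimensions are computed in Section \ref{codim}, and Section \ref{future} mentions open problems. We work over $\CC$ throughout.

\section{Basic notation, definitions, and previous results}\label{basic}

Let $\PP=\PP^2$, with structure sheaf $\cO$. An $m\times n$ \emph{net} is a map $M:\cO(-1)^n\to\cO^m$, which we also regard as a complex in degrees $-1$ and $0$. Its \emph{rank} is its rank at a general point. Fix $1\le r<\min(m,n)$, and put $n_1=m$, $n_2=n$. We write $\NET_{m\times n}(r)$ and $\NET^s_{n\times n}(r)$ for the algebraic sets of nets and of symmetric nets of rank at most $r$. We treat both cases together. In the symmetric case, objects with indices $1$ and $2$ are required to coincide and the index is dropped.

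Strictly equivalent symmetric nets are congruent, by the argument used for pencils. Indeed, if $M$ and $UMV$ are symmetric, then $X=V^{-\top}U$ satisfies $XM=MX^\top$. If $Y$ is a square root of $X$ that is a polynomial in $X$, then $UMV=(V^\top Y)M(V^\top Y)^\top$.

\paragraph{Factorizations.}
A \emph{factorization} of a net of rank $r$ is an expression
\[
M=\iota_1\,q\,\iota_2^\top,\qquad q:N_2^\vee(-1)\to N_1,
\]
where $\iota_i:N_i\to\cO^{n_i}$ are inclusions of locally free sheaves of rank $r$. We do not require subbundles. We view $q$ as a section of $N_1\otimes N_2(1)$, and require it to be symmetric in the symmetric case. Put
\[
B_i=\coker\iota_i,\qquad Q_1=N_1/\im M,\qquad Q_2=N_2/\im M^\top .
\]
The $Q_i$ are torsion sheaves. Hence $H^2(N_i(-1))$ is a quotient of a sum of copies of $H^2(\cO(-2))=0$. It follows that $H^1(B_i(-1))=H^2(B_i(-2))=0$, that is, $B_i$ is \emph{$0$-regular}. Recall that a $0$-regular sheaf is globally generated, and that its nonnegative twists are $0$-regular.

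The \emph{canonical} factorization is the one in which the $B_i$ are torsion-free. Its $N_i$ are the saturations of $\im M$ and $\im M^\top$. They are reflexive, hence locally free, and they are subbundles outside a finite set. The section $q$ is defined outside that set and extends over it. For this factorization put $T=\coker q$. Then $\det q$ is the greatest common divisor of the $r\times r$ minors of $M$. It defines a curve $\Gamma$, possibly empty, whose degree $t$ satisfies
\begin{equation}\label{degree}
c_1(B_1)+c_1(B_2)+t=r.
\end{equation}

\paragraph{One-dimensional sheaves.}
Let $D=R\mathcal Hom(-,\cO(-1))[1]$. This duality transposes nets. If $G$ is pure of dimension one, then $DG=\mathcal Ext^1(G,\cO(-1))$ is again such a sheaf. The \emph{slope} of $G$ is $\mu(G)=\chi(G(-1))/\deg G$, where $\deg G$ is the degree of its support counted with multiplicities. We have $\mu(G(k))=\mu(G)+k$ and $\mu(DG)=-\mu(G)$. The \emph{slopes of $G$} are those of its Harder--Narasimhan (HN) factors. A torsion sheaf is \emph{nonnegative} if its quotient by its largest subsheaf of finite length has no negative slope.

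\begin{lemma}\label{vanish}
If $G_1,G_2$ are nonnegative, then $H^1(G_1\otimes G_2(k))=0$ for $k\ge0$. In particular, $G_1\otimes G_2(1)$ is globally generated.
\end{lemma}
\begin{proof}
By Serre duality on a plane curve carrying both sheaves, the dual of this group is $\Hom(G_1,\mathcal Ext^1(G_2,\cO(-3-k)))$. The target sheaf is pure and all its slopes are negative, so the group vanishes. Thus $G_1\otimes G_2(1)$ is $0$-regular.
\end{proof}

\paragraph{Families of sheaves.}
Let $\Coh$ be the stack of coherent sheaves on $\PP$. We use two standard facts from deformation theory; see \cite{DL} and \cite[Ch.~2]{HL}.
\begin{itemize}
\item[(F1)] $\dim_G\Coh\ge-\chi(G,G)$, with equality if $\Ext^2(G,G)=0$.
\item[(F2)] Where $\Ext^2(G'',G')=0$, the stack of exact sequences $0\to G'\to G\to G''\to0$ is smooth over $\Coh^2$, of relative dimension $-\chi(G'',G')$.
\end{itemize}
Let $\cR_c\subset\Coh$ be the open substack of $0$-regular torsion-free sheaves of rank $c$. The next lemma shows that its components are determined by lists of degrees, which take the place of minimal indices.

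\begin{lemma}\label{small}
Every component of $\cR_c$ is the closure of a family of cokernels of matrices of forms with prescribed degrees. All fibers of its general member have dimension at most $c+1$.
\end{lemma}
\begin{proof}
For $B\in\cR_c$ the module $\bigoplus_kH^0(B(k))$ has depth at least two. So its minimal free resolution consists of a single injective matrix. The matrices with the same degrees, and with zeros in all positions of degree at most $0$, form a vector space. There are countably many such spaces, so one of them dominates a given component.

Order the columns so that their sets of allowed positions increase. Column $j$ has at least $j+1$ allowed positions. Otherwise the first $j$ columns would give a nonconstant common factor of the maximal minors, and $B$ would have torsion. Hence, at a given point of $\PP$, it takes at least two conditions for a column to depend on the preceding ones. A drop of rank by two therefore has codimension at least four, and does not occur anywhere on $\PP$ for a general matrix.
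\end{proof}

\paragraph{Three known theorems.}
The first is a case of Beilinson's theorem \cite{Bei}.

\begin{theorem}\label{beil}
Let $C$ be a bounded complex of coherent sheaves on $\PP$. Suppose that $C(-1)$ has no cohomology, that $H^i(C)=0$ for $i\ne0$, and that $H^i(C(-2))=0$ for $i\neq1$. Then $C$ is isomorphic in the derived category to a net $H^1(C(-2))\otimes\cO(-1)\to H^0(C)\otimes\cO$. The construction is functorial and works in families.
\end{theorem}

Let $\Theta_t$ be the variety of pairs $(\Gamma,\theta)$, where $\Gamma$ is a smooth plane curve of degree $t$ and $\theta^{\otimes2}\cong K_\Gamma$. It is \'etale over the space of smooth curves. We let $\Theta_0$ be a point, with $\Gamma=\emptyset$ and $\theta=0$. Put
\[
\mathsf H_t=\begin{cases}\{0\}&\text{if }t\le2,\\ \{0,1\}&\text{if $t=3$, or $t\ge4$ is even},\\ \{0,1,(t^2-1)/8\}&\text{if $t\ge5$ is odd.}\end{cases}
\]

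\begin{theorem}[Beauville {\cite[Prop.~3]{Be86}, \cite[Theorem B and \S4]{Be00}}]\label{theta}
The variety $\Theta_t$ has one component $\Theta_t^h$ for each $h\in\mathsf H_t$, where $h$ is the general value of $h^0(\theta)$ on the component. Moreover, each $\theta(1)$ is the cokernel of an injective symmetric map $E^\vee(-1)\to E$ of vector bundles on $\PP$.
\end{theorem}

The third component for odd $t\ge5$ consists of the sheaves $\cO_\Gamma((t-3)/2)$. The last theorem is the planar case of \cite{AH}.

\begin{theorem}\label{ah}
Being singular at $s$ general points imposes $\min\{3s,\binom{d+2}2\}$ conditions on ternary forms of degree $d\ge0$, unless $(d,s)$ is $(2,2)$ or $(4,5)$. In these two cases exactly one curve remains.
\end{theorem}

\section{Main results}\label{results}

We first show how to deform a net by deforming the sheaves $B_i$. Let $\cY$ be the scheme of factorizations $(N_1,N_2,q)$ of nets of rank $r$, where $N_i$ varies in the Quot scheme of $\cO^{n_i}$. In the symmetric case $\cY$ consists of pairs $(N,q)$, and $\Coh^2$ is to be read as $\Coh$.

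\begin{theorem}[Deformation of factorizations]\label{lift}
Let $y\in\cY$ be a point at which $Q_1$ and $Q_2$ are nonnegative.
\begin{itemize}
\item[\rm(i)] The map $\cY\to\Coh^2$ given by $(B_1,B_2)$ is smooth at $y$. Its relative dimension is $m\chi(B_1)+n\chi(B_2)+\chi(N_1\otimes N_2(1))$. In the symmetric case it is $n\chi(B)+\chi(S^2N(1))$.
\item[\rm(ii)] Let $\gamma$ be a section of $Q_1\otimes Q_2(1)$, symmetric in the symmetric case. There is a tangent vector to the fiber through $y$ along which, locally on $\PP$, we have $\dot\iota_i=g_i\iota_i$ for some matrices $g_i$, and $\dot q$ lifts $\gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
Since the $B_i$ are $0$-regular, the product $\mathcal Q$ of the Quot schemes is smooth over $\Coh^2$ at $(N_1,N_2)$. Its relative tangent space is $\bigoplus_i\Hom(\cO^{n_i},B_i)$. Given a vector $(\psi_1,\psi_2)$ in this space, lift $-\psi_i$ to matrices $g_{i,\alpha}$ on an affine cover. Then $(1+\epsilon g_{i,\alpha})\iota_i$ identifies $N_i[\epsilon]$ locally with the deformed subsheaf. Write $g_{i,\alpha}-g_{i,\beta}=\iota_ik_{i,\alpha\beta}$. As $H^1(\cO)=0$, every class in $H^1(N_i^{n_i})$ is represented by such a cocycle $k_i$. Local sections $q+\epsilon\dot q_\alpha$ glue exactly when
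\begin{equation}\label{glue}
\dot q_\beta-\dot q_\alpha=\rho(k_{1,\alpha\beta},k_{2,\alpha\beta}),
\end{equation}
where
\[
\rho=(1\otimes M^\top,\ M\otimes1):\ (N_1\otimes\cO^m)\oplus(\cO^n\otimes N_2)\longrightarrow N_1\otimes N_2(1).
\]

The cokernel of $\rho$ is $Q_1\otimes Q_2(1)$, which has no $H^1$ by Lemma \ref{vanish}. The map $(M\otimes1,-1\otimes M^\top)$ sends $\cO(-1)^{mn}$ into $\ker\rho$. At a general point its image and $\ker\rho$ both have dimension $r(m+n)-r^2$. So its cokernel in $\ker\rho$ is torsion, and $H^2(\ker\rho)=0$. Consequently both maps
\begin{equation}\label{onto}
H^1(N_1^m\oplus N_2^n)\longrightarrow H^1(\im\rho)\longrightarrow H^1(N_1\otimes N_2(1))
\end{equation}
are onto.

Also $H^2(N_1\otimes N_2(1))=0$, because $M\otimes M^\top$ maps $\cO(-1)^{mn}$ generically onto this bundle. So, locally on $\mathcal Q$, its cohomology is computed by a map $K^0\to K^1$ of vector bundles that vanishes at $(N_1,N_2)$. Near $y$, the scheme $\cY$ is the zero locus of the resulting section of $K^1$ on the total space of $K^0$. By \eqref{glue} and \eqref{onto}, the derivative of this section along the fibers over $\Coh^2$ is onto. The Jacobian criterion gives (i).

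For (ii), choose local lifts $\dot q_\alpha$ of $\gamma$. Their differences form a cocycle in $\im\rho$. Since the first map in \eqref{onto} is onto, we can alter the lifts by sections of $\im\rho$ so that \eqref{glue} holds.

In the symmetric case, take invariants under the exchange of the two factors. This preserves surjectivity.
\end{proof}

To use this theorem, we will move the torsion of the cokernel into the sheaves $B_i$ and then deform it away.

\begin{lemma}\label{torsion}
Let $B$ be $0$-regular of positive rank. Suppose that its torsion subsheaf is zero, or is pure of dimension one with no positive slope. Then every component of $\Coh$ through $B$ has a torsion-free general member.
\end{lemma}

\begin{proof}
The hypothesis on the torsion says that $B$ has no torsion subsheaf $G$ with $\chi(G(-1))>0$. Having a subsheaf with a given Hilbert polynomial is a closed condition. We may therefore replace $B$ by a very general member of a component $\cZ$. Suppose that it has torsion.

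Filter $B$ with successive factors $G_1,G_2,G_3,G_4$, starting from the subsheaf $G_1$, as follows. The first two make up the torsion subsheaf, and $G_2$ is its last HN factor. The sheaf $G_3$ is the first factor of the slope HN filtration of the torsion-free quotient. We allow $G_1$ and $G_4$ to be zero. For $i<j$ we have $\Hom(G_i,G_j)=0$ and
\[
\Ext^2(G_j,G_i)=\Hom(G_i,G_j(-3))^*=0.
\]
The latter group also vanishes for $i=j\in\{2,3\}$. Global generation gives $c_1(G_3)\ge0$, and by hypothesis $\mu(G_2)\le0$. Hence
\[
-\chi(G_2,G_3)=\chi(DG_2(1)\otimes G_3)=\deg G_2\,\big((2-\mu(G_2))\rank G_3+c_1(G_3)\big)>0.
\]

Let $d_4$ be the local dimension of the stack of four-step filtered sheaves at this filtration. Let $d_3$ be the corresponding dimension for the three-step filtration obtained by merging $G_2$ and $G_3$. By (F1) and (F2),
\[
d_3-d_4\ge-\chi(G_2,G_3)>0.
\]
Forgetting a filtration is a representable map to $\Coh$. It is unramified at the three-step filtration, because the groups $\Hom(G_i,G_j)$ with $i<j$ vanish. Thus $d_3\le\dim\cZ$. On the other hand, since $B$ is very general, a component of the four-step stack through our filtration dominates $\cZ$. So $d_4\ge\dim\cZ$, a contradiction.
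\end{proof}

Call a net of rank $r$ \emph{clean} if $\rank M(x)\ge r-1$ for all $x\in\PP$ and its canonical factorization has the following property.
\begin{itemize}
\item In the unstructured case, $\Gamma$ is empty.
\item In the symmetric case, $\Gamma$ is smooth or empty, and $B$ is locally free along $\Gamma$.
\end{itemize}
In the symmetric case $T$ is then a line bundle on $\Gamma$ with $T\cong DT=T^{-1}(t-1)$. So $\theta=T(-1)$ is a theta characteristic, and $\mu(T)=0$. In both cases Theorem \ref{lift} applies to the canonical factorizations of clean nets. These form an open subscheme $\cY^\circ$ of $\cY$. It is of finite type, since the sheaves $B_i$ arising from nets of a given size form a bounded family.

\begin{theorem}[Generic nets are clean]\label{clean}
Clean nets are dense in $\NET_{m\times n}(r)$ and in $\NET^s_{n\times n}(r)$. In each case $\cY^\circ$ maps homeomorphically onto the set of clean nets, in the Zariski topology.
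\end{theorem}

\begin{proof}
Let $\Omega$ be a nonempty Euclidean open subset of the set in question. Adding $\epsilon x_0w_1w_2^\top$ to a net of rank less than $r$, with general constant vectors $w_i$, raises its rank by one. This also holds for symmetric nets with $w_1=w_2$. So $\Omega$ contains nets of rank $r$. Choose one, $M$, for which $t$ is minimal.

\emph{Step 1: in the unstructured case, $t=0$.} Let $T_+\subset T$ be the part of the HN filtration with positive slopes, and put $T_-=T/T_+$. The kernel $N_1'$ of $N_1\to T_-$ is locally free, since $T_-$ is pure. Transposing $q:N_2^\vee(-1)\to N_1'$ embeds $N_2'=N_1'^\vee(-1)$ in $N_2$, with quotient $DT_+$. This gives a factorization of $M$ in which $q'$ is the identity.

Up to finite length, $Q_1'=T_+$ and $Q_2'=DT_-$, so both are nonnegative. The torsion subsheaves of $B_1'$ and $B_2'$ are $T_-$ and $DT_+$. By Lemma \ref{torsion} and Theorem \ref{lift}(i), there are arbitrarily close factorizations with torsion-free quotients. They are canonical, and $q'$ remains invertible. So $\Omega$ contains a net with $t=0$.

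\emph{Step 2: in the symmetric case, $T$ is semistable of slope zero, or is zero.} Now let $T_-$ be the quotient of $T$ formed by the HN factors of negative slope, and let $N'=\ker(N\to T_-)$. The map $q$ takes values in $N'$. By symmetry, its transpose $N'^\vee(-1)\to N$ extends $q$. The composite of this extension with $N\to T_-$ factors through $N'^\vee(-1)/N^\vee(-1)=DT_-$. It vanishes because $\Hom(DT_-,T_-)=0$. We obtain a symmetric factorization with $q':N'^\vee(-1)\to N'$.

Here $Q'$ is nonnegative, the torsion of $B'$ is $T_-$, and $\det q'$ has degree $t-2\deg T_-$. As in Step 1, some net in $\Omega$ has a curve of this degree. Minimality gives $T_-=0$, and the claim follows from $T\cong DT$.

The conclusions of Steps 1 and 2 persist in a neighborhood in $\cY$. By Theorem \ref{lift}(i) and Lemma \ref{small}, we may thus also assume that $\rank\iota_i(x)\ge r-1$ for all $x$.

\emph{Step 3: such a net deforms to a clean net with the same $B_i$.} Let $Y$ be a small neighborhood of our point in the fiber of $\cY\to\Coh^2$. It is smooth. By Lemma \ref{vanish}, the section $\gamma$ in Theorem \ref{lift}(ii) can take any value at a given point $x$.

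In the symmetric case, it follows that $\dot q(x)$ takes every value in $S^2\coker q(x)$. This is the normal space to the rank stratum of $q(x)$. So $q$ is transverse to the rank strata on $Y\times\PP$, and also on each $Y\times\{x\}$. The locus of corank at least two has codimension three. By generic smoothness, at a general point of $Y$ the corank of $q$ is everywhere at most one, and $\Gamma$ is smooth and misses the finitely many singular points of $B$.

In both cases it remains to check the rank of $M(x)$ at the singular points $x$ of the $B_i$. At a general point of $Y$ this rank is locally constant. Hence $\dot M(x)$ has zero image in $\coker M(x)\otimes\coker M(x)^\top$. But
\[
\dot M=\iota_1\dot q\,\iota_2^\top+g_1M+Mg_2^\top .
\]
If $\rank M(x)<r-1$, then both $\iota_i(x)$ have nonzero image in the respective cokernels, and a suitable $\gamma$ gives a contradiction. This proves density.

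\emph{Step 4: the homeomorphism.} The morphism from $\cY^\circ$ to the set of clean nets is bijective. To see that it is closed, it suffices to lift any family of nets of rank $r$ over a smooth curve $U$, near a point $0$ whose net $M_0$ is clean.

Over the local ring of $\PP\times U$ at $(x,0)$, the family is equivalent (congruent, in the symmetric case) to the direct sum of an invertible block of size $r-1$ and a block of rank one. The ring is factorial, so the second block is $fu_1u_2^\top$, where each vector $u_i$ has coprime entries. In the symmetric case we may take $u_1=u_2$. Thus the saturations of the images of the family and of its transpose are locally free, and give a factorization over $\PP\times U$.

The greatest common divisor of the $r\times r$ minors of $M_0$ is a unit in the unstructured case and is squarefree in the symmetric case. Therefore each $u_i$ still has coprime entries on $\PP\times\{0\}$. So the quotients are flat over $U$, and the factorization restricts to the canonical one of $M_0$.
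\end{proof}

We next construct nets with prescribed invariants. A \emph{datum} is one of the following.
\begin{itemize}
\item In the unstructured case, a pair $(B_1,B_2)\in\cR_{m-r}\times\cR_{n-r}$ with
\begin{equation}\label{numerical}
c_1(B_1)+c_1(B_2)=r,\qquad\chi(B_1(-1))=\chi(B_2(-1)).
\end{equation}
We put $T=0$.
\item In the symmetric case, a triple $(B,\Gamma,\theta)\in\cR_{n-r}\times\Theta_t$ with $2c_1(B)+t=r$ and $B$ locally free along $\Gamma$. We put $T=\theta(1)$.
\end{itemize}
Fix a datum and an extension $0\to T\to F\to B_1\to0$. Then
\[
\chi(F(-1))=h^0(B_2(-1))=:p.
\]
The sheaf $\mathcal Tor_1(B_1,B_2)$ is torsion and embeds in a torsion-free sheaf, so it vanishes. Hence $F\otimes B_2$ is also the derived tensor product. Serre duality gives
\[
\Ext^1(F,DB_2)=\Ext^2(F\otimes B_2,\cO(-1))=H^0(F\otimes B_2(-2))^*.
\]
An element $\xi$ of this space defines a triangle $DB_2\to C(F,\xi)\to F$ and a pairing
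\[
\beta_\xi:H^0(F(-1))\times H^0(B_2(-1))\to\CC,\qquad\beta_\xi(\sigma,k)=\xi(\sigma\otimes k).
\]

\begin{lemma}\label{build}
The complex $C(F,\xi)$ is isomorphic to a net if and only if $\beta_\xi$ has zero left kernel. In that case $\beta_\xi$ is perfect, and the net has size $m\times n$, rank $r$ and the given sheaves $B_1,B_2,T$. Every net with these sheaves arises in this way.
\end{lemma}

\begin{proof}
Write $C=C(F,\xi)$. The group $H^i(DB_2(-1))=H^{1-i}(B_2(-1))^*$ vanishes for $i\neq1$, and the connecting map from $H^0(F(-1))$ is $\beta_\xi$. Since $H^2(F(-1))=0$ and $\chi(F(-1))=p$, the complex $C(-1)$ has no cohomology exactly when this map is injective. The map is then bijective. This condition is necessary for a net.

Suppose that it holds, and let $L$ be a general line. The bundles $B_i|_L$ are globally generated, and $C|_L$ is built from $B_1|_L$, $T|_L$ and $(B_2|_L)^\vee(-1)[1]$. So $C|_L$ and $C(-1)|_L$ have cohomology only in degree zero. The restriction triangles give $H^i(C)=H^i(C|_L)$ and $H^{i+1}(C(-2))=H^i(C(-1)|_L)$. Hence Theorem \ref{beil} applies.

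The cokernel of the resulting net maps onto $F$ with kernel of finite length. This identifies $B_1$ and $T$, and the dual triangle identifies $B_2$. The rank and size follow from \eqref{degree}.

Conversely, the canonical factorization of a net $M$ gives a triangle $DB_2\to M\to\coker(\iota_1q)$, and the last term is an extension of $B_1$ by $T$.
\end{proof}

The last triangle also shows that a clean unstructured net satisfies the second equality in \eqref{numerical}. So every clean net has a datum.

For a symmetric datum we must decide which $\xi$ give symmetric nets. There is an exact sequence
\[
0\to T^{\otimes2}\to S^2F\to F\otimes B\to\Lambda^2B\to0.
\]
Exactness is local: near $\Gamma$ we have $F\cong T\oplus B$ with $B$ free, and elsewhere $F=B$. Let $J$ be the image of the middle map, and let
\[
\xi_0:H^0(J(-2))\to H^1(T^{\otimes2}(-2))=H^1(K_\Gamma)=\CC
\]
be the connecting map. We set $\xi_0=0$ if $t=0$. Call $(F,\xi)$ \emph{admissible} if the restriction of $\xi$ to $H^0(J(-2))$ equals $\kappa\xi_0$ for some $\kappa\neq0$.

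\begin{lemma}\label{sym}
A symmetric net with the given datum exists if and only if $\beta_\xi$ is perfect for some admissible pair. If such nets exist, they form an irreducible set.
\end{lemma}

\begin{proof}
Let $\cP$ be a finite locally free resolution of $B$, and let $\cT$ be a symmetric two-term resolution of $T$. The complex $\cH=D\cP\oplus\cT\oplus\cP$, with differential $d$, carries a perfect graded symmetric pairing $\omega$ with values in $\cO(-1)[1]$. It pairs $D\cP$ with $\cP$, and $\cT$ with itself.

A \emph{twist} is a pair of endomorphisms $\varepsilon,\phi$ of $\cH$ of degree one, skew-adjoint for $\omega$, with the following properties. The map $\varepsilon$ has only the components $\cP\to\cT$ and $\cT\to D\cP$, the map $\phi$ has only the component $\cP\to D\cP$, and
\begin{equation}\label{mc}
[d,\varepsilon]=0,\qquad[d,\phi]=-\varepsilon^2.
\end{equation}
Then $d+\varepsilon+\phi$ is a differential compatible with $\omega$. The first component of $\varepsilon$ determines the second, and represents a class $e\in\Ext^1(B,T)$. The quotient complex $\cF=\cT\oplus\cP$ resolves the corresponding extension $F$. The twisted complex is $C(F,\xi)$, where
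\[
\xi(f,b)=\omega((\varepsilon+\phi)f,b)\qquad(f\in\cF,\ b\in\cP).
\]

\emph{Every symmetric net comes from a twist.} Take $\cP=[N\to\cO^n]$ and $\cT=[N^\vee(-1)\to N]$ from its canonical factorization. The symmetric block matrix
\[
\begin{bmatrix}0&-1&\iota^\top\\-1&q&0\\\iota&0&0\end{bmatrix}
\]
is a twisted differential. Eliminating its invertible upper left $2\times2$ block leaves $\iota q\iota^\top=M$.

\emph{Every twist gives an admissible pair.} Write out the compatibility of $\omega$ with the twisted differential on $\cF\otimes\cF$. It says that the graded symmetrization of $\xi$ is, up to sign, the coboundary of $\omega|_{\cF\otimes\cF}$. So $\xi$ vanishes on $H^0(S^2\cF(-2))$. This group maps onto $H^0(S^2F(-2))$, because the only other cohomology sheaf of $S^2\cF$ lies in degree $-1$ and is supported on $\Gamma$. Hence $\xi$ restricts to $\kappa\xi_0$ for some $\kappa\in\CC$.

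If $e=0$, then $\xi_0=0$ and we may take $\kappa=1$. If $e\ne0$, the restriction of $\xi$ to $T\otimes B\subset J$ is the dual of $e$, up to sign. It is nonzero, so $\kappa\neq0$.

\emph{One irreducible family of twists gives all admissible pairs, up to scaling $\xi$.} Fix $\cT$ by Theorem \ref{theta}. Choose $\cP$ to consist of sums of sufficiently negative line bundles. Then global maps compute $\Ext^i(B,T)$ and $\Ext^i(B,DB)$, so every class $e$ is represented by some $\varepsilon$. We have
\[
\Ext^2(B,DB)=\Ext^3(B\otimes B,\cO(-1))=0.
\]
Therefore the second equation in \eqref{mc} can always be solved, and averaging makes the solution skew-adjoint. The twists thus form an affine bundle over a vector space.

For fixed $\varepsilon$, we may add to $\phi$ any skew-adjoint cocycle, that is, any chain map $\Lambda^2\cP\to\cO(-1)[2]$. This adds to $\xi$ an arbitrary element of $H^0(\Lambda^2B(-2))^*$. These elements give all functionals that vanish on $H^0(J(-2))$, which proves the claim.

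Finally, the twists with perfect $\beta_\xi$ form an open subset of this family. Over it, Theorem \ref{beil} gives an algebraic family of nets $V\otimes\cO(-1)\to W\otimes\cO$. Morphisms between nets in the derived category are chain maps, with no homotopies. So $\omega$ identifies $V$ with $W^*$ and makes these nets symmetric. Scaling $\xi$ does not change $C(F,\xi)$. Hence every symmetric net with the given datum is strictly equivalent, and therefore congruent, to a member of this irreducible family.
\end{proof}

We can now prove the main theorem for arbitrary rank.

\begin{theorem}[Generic nets with bounded rank]\label{main}
Let $1\le r<\min(m,n)$.
\begin{itemize}
\item[\rm(i)] The irreducible components of $\NET_{m\times n}(r)$ correspond bijectively to the products $\cZ_1\times\cZ_2$ of a component of $\cR_{m-r}$ and a component of $\cR_{n-r}$ whose members satisfy \eqref{numerical}.
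\item[\rm(ii)] The irreducible components of $\NET^s_{n\times n}(r)$ correspond bijectively to the products $\cZ\times\Theta_t^h$ with the following properties: $\cZ$ is a component of $\cR_{n-r}$ whose members satisfy $2c_1(B)+t=r$, and the general datum in the product has an admissible pair with $\beta_\xi$ perfect.
\end{itemize}
In both cases, the component is the closure of the set of clean nets whose datum lies in the product.
\end{theorem}

\begin{proof}
By Theorem \ref{clean}, it suffices to find the components of $\cY^\circ$. Let $\Psi$ be the map from $\cY^\circ$ to the stack of data.

The map $\Psi$ is smooth. In the unstructured case this is Theorem \ref{lift}(i). In the symmetric case we also need the curve to move freely when $B$ is fixed. On $\Gamma$, the derivative of $\det q$ is $\operatorname{tr}(\adj(q)\dot q)$. This is the image of $\dot q$ in $T^{\otimes2}(1)\cong\cO_\Gamma(t)$. The surjection $S^2Q\to T^{\otimes2}$ has a kernel of finite length. So Theorem \ref{lift}(ii) yields every element of $H^0(\cO_\Gamma(t))$, which is the tangent space of $\Theta_t$.

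The nonempty fibers of $\Psi$ are irreducible. In the symmetric case they are open in the sets of Lemma \ref{sym}. In the unstructured case $F=B_1$, and Lemma \ref{build} parametrizes the nets with a given datum, up to strict equivalence, by an open subset of the vector space of all $\xi$.

An open map with irreducible fibers induces a bijection between the components of its source and those of its image. It remains to decide which components of the stack of data meet the open image of $\Psi$. By Lemma \ref{small} and Step 3 of the proof of Theorem \ref{clean}, a component does so exactly when its general datum belongs to some net. Lemma \ref{sym} now gives (ii).

For (i), choose $p$ general points $v_j$ and general covectors $\lambda_{i,j}$ on the fibers of $B_i(-1)$ at $v_j$. Since $B_i$ is torsion-free, the $\lambda_{i,j}$ form a basis of $H^0(B_i(-1))^*$. Then $\xi=\sum_j\lambda_{1,j}\otimes\lambda_{2,j}$ has perfect $\beta_\xi$, so every datum belongs to a net.
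\end{proof}

\section{Irreducible components of the sets of singular nets}\label{components}

Let $m=n\ge2$ and $r=n-1$. A torsion-free sheaf of rank one is a twisted ideal sheaf $I_Z(a)$, where $Z$ has finite length $z$. It is $0$-regular if and only if $a\ge0$ and $Z$ imposes independent conditions on forms of degree $a-1$. The Hilbert scheme of $z$ points of $\PP$ is irreducible \cite{Fo}. Hence $\cR_1$ has one component for each $a\geq0$ and $0\le z\le\binom{a+1}2$. This component has dimension $2z-1$, and on it $p=\binom{a+1}2-z$.

The surjection $\cO^n\to I_Z(a)$ attached to a net is a kernel vector whose entries are forms of degree $a$ with base scheme $Z$. Theorem \ref{main}(i) gives the first list at once.

\begin{theorem}[Singular nets]\label{general}
The irreducible components of $\NET_{n\times n}(n-1)$ are indexed by the triples of nonnegative integers $(a,b,p)$ with
\[
a+b=n-1,\qquad p\le\min\left\{\tbinom{a+1}2,\tbinom{b+1}2\right\}.
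\]
The general member has $\adj M=u_2u_1^\top$, where $u_1$ and $u_2$ are vectors of forms of degrees $a$ and $b$, with $z=\binom{a+1}2-p$ and $z'=\binom{b+1}2-p$ base points. The number of components is
\[
n+\binom{\lfloor n/2\rfloor+1}3+\binom{\lceil n/2\rceil+1}3 .
\]
\end{theorem}

In the symmetric case, not every datum belongs to a net.

\begin{theorem}[Singular nets of quadrics]\label{quadrics}
The irreducible components of $\NET^s_{n\times n}(n-1)$ are indexed by the triples of nonnegative integers $(a,z,h)$ for which $t=n-1-2a\ge0$, $h\in\mathsf H_t$, and
\begin{itemize}
\item[\rm(i)] $\binom{a+1}2-z-h$ is nonnegative and even;
\item[\rm(ii)] if $a>t$, then $3z\ge\binom{a-t+1}2$, and $(a-t,z)$ is neither $(3,2)$ nor $(5,5)$.
\end{itemize}
The general member has $\adj M=f\,uu^\top$. Here $u$ is a vector of forms of degree $a$ with $z$ base points, and $f$ defines a smooth curve of degree $t$ whose theta characteristic has $h^0(\theta)=h$.
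\end{theorem}

\begin{proof}
We apply Theorem \ref{main}(ii) with $B=I_Z(a)$, where $Z$ consists of $z$ general points off $\Gamma$, and with $h^0(\theta)=h$. By Theorem \ref{ah}, condition (ii) says that no nonzero form of degree $a-1-t$ is singular at all points of $Z$.

\emph{Step 1: a formula for $\beta_\xi$.} Every class in $\Ext^1(B,T)=H^1(\theta(1-a))$ is represented by simple polar parts along a finite set $R\subset\Gamma$. At $v\in R$ choose a local coordinate $\zeta$, trivialize $\theta$ by a square root of $d\zeta$, and trivialize $\cO(1)$. Write the polar part as $\epsilon_v=e_v/\zeta$. Then $H^0(F(-1))$ consists of the pairs
\[
(g,s)\in H^0(I_Z(a-1))\times H^0(\theta(R))
\]
for which $s-g\epsilon_v$ is regular at each $v$. Thus $s=e_vg(v)/\zeta+s_v+O(\zeta)$ for some number $s_v$.

Near $v$ the extension $F$ is split by the coordinates $(g,s-g\epsilon_v)$, and away from $R$ by $(g,s)$. These splittings give local lifts to $S^2F$ of a section $(G,S)$ of $J(-2)$. Expanding $(s-g\epsilon_v)(s'-g'\epsilon_v)$ shows that the two lifts differ by $2S\epsilon_v-G\epsilon_v^2$. So, with a suitable choice of overall sign,
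\[
\xi_0(G,S)=\sum_{v\in R}\Res_v(2S\epsilon_v-G\epsilon_v^2).
\]
Moreover, $\Lambda^2B$ is the sum of the lines $\Lambda^2(\mathfrak m_w/\mathfrak m_w^2)$ over $w\in Z$, and $F\otimes B=J\oplus\Lambda^2B$. Put $G=gk$ and $S=sk$, and use a dot for $d/d\zeta$. Up to scaling, the pairings of admissible pairs are therefore exactly
\begin{equation}\label{pairing}
\beta((g,s),k)=\sum_{v\in R}\Big(e_v^2\,g(v)\,\dot k(v)+\big(2e_vs_v-e_v^2\,\dot g(v)\big)k(v)\Big)+\sum_{w\in Z}c_w\,dg(w)\wedge dk(w),
\end{equation}
with arbitrary $R$, $e_v$ and $c_w$.

\emph{Step 2: the conditions are necessary.} Suppose that $\beta$ is perfect. Then $h^0(F(-1))=p$, so the image $U$ of $H^0(F(-1))$ in $H^0(B(-1))$ has dimension $p-h$. An admissible $\xi$ vanishes on the image of $H^0(S^2F(-2))$. Hence
\[
\beta(\sigma,\bar\sigma')=-\beta(\sigma',\bar\sigma),
\]
where the bar denotes the image in $U$. So $\beta$ induces an alternating form on $U$. This form is nondegenerate, because $\beta$ has no right kernel. This proves (i).

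If a nonzero form $g_0$ of degree $a-1-t$ is singular along $Z$, and $f$ is the equation of $\Gamma$, then $(fg_0,0)$ lies in the left kernel of \eqref{pairing}. This proves (ii).

\emph{Step 3: a choice of double points.} Assume (i) and (ii). Put $\nu=\binom{a+1}2$. For a subset $Z_1\subset Z$ of size $z_1$, let $V_d$ be the space of forms of degree $d$ that vanish on $Z$ and are singular on $Z_1$. We claim that $z_1$ can be chosen so that
\begin{equation}\label{choice}
V_{a-1-t}=0,\qquad\dim V_{a-1}=\nu-z-2z_1\ge h.
\end{equation}
We use Theorem \ref{ah}, and the fact that a general simple point imposes one condition on any nonzero space of forms.

If $t=0$, then $h=0$, and we take $z_1=(\nu-z)/2$. Condition (ii) gives $z_1\le z$, so $3z_1\le\nu$. An exceptional case of Theorem \ref{ah} would have $3z_1=\nu$, hence $z_1=z$, and (ii) excludes this. So $V_{a-1}=0$.

If $t\ge1$, take the least $z_1$ with $V_{a-1-t}=0$, which exists by (ii). If $z_1=0$, then \eqref{choice} follows from (i). Otherwise $a>t$. Put $\nu'=\binom{a-t+1}2$. Some nonzero form of degree $a-1-t$ has $z_1-1$ general double points and passes through $z-z_1+1\ge1$ further general points. The further points rule out the exceptional cases, so $z+2z_1\le\nu'+1$. Also
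\[
\nu-\nu'\ge\tbinom{t+2}2-1\ge\max\{2,h+1\}.
\]
Hence $z+2z_1+h\le\nu$ and $3z_1<\nu$. The last inequality rules out the exceptional cases in degree $a-1$, and \eqref{choice} follows.

\emph{Step 4: the conditions are sufficient.} By \eqref{choice}, the space $V_{a-1}$ restricts injectively to $\Gamma$. By (i), its dimension is $h+2l$ for some integer $l\ge0$. Let $R=R_1\sqcup R_2$ consist of general points of $\Gamma$, with $|R_1|=h$ and $|R_2|=l$. Then $H^0(\theta(-R_1))=0$, and Riemann--Roch gives $H^0(\theta(R_1))=H^0(\theta)$.

Two independent sections on $\Gamma$ have a nonzero Wronskian. So the value and the derivative at a general point impose two conditions on any space of sections of dimension at least two. It follows that the functionals
\begin{equation}\label{basis}
dk(w)\quad(w\in Z_1),\qquad k(v)\quad(v\in R),\qquad\dot k(v)\quad(v\in R_2)
\end{equation}
form a basis of $H^0(I_Z(a-1))^*$, where each $dk(w)$ contributes its two components.

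In \eqref{pairing} take $c_w=1$ on $Z_1$ and $c_w=0$ elsewhere. Take $e_v=1$ on $R_2$ and $e_v=\eta$ on $R_1$. We show that the left kernel is zero for all small $\eta\ne0$.

Suppose instead that it contains some $(g,s)\neq0$ for a sequence $\eta\to0$. If $g=0$, then $s\in H^0(\theta)$, and \eqref{pairing} forces $s$ to vanish on $R_1$, so $s=0$. We may therefore normalize $\|g\|=1$. The only terms of \eqref{pairing} that involve functionals outside \eqref{basis} are $\eta^2g(v)\dot k(v)$ with $v\in R_1$. So all the other coefficients are $O(\eta^2)$. That is,
\[
\begin{gathered}
dg(w)=O(\eta^2)\ \text{ on }Z_1,\qquad s_v=O(\eta)\ \text{ on }R_1,\\
g(v)=O(\eta^2)\ \text{ and }\ 2s_v-\dot g(v)=O(\eta^2)\ \text{ on }R_2 .
\end{gathered}
\]
A section of $\theta(R)$ is determined by its polar parts and its constant terms on $R_1$. These are all $O(\eta)$, so $s=O(\eta)$. In particular, $\dot g(v)\to0$ on $R_2$.

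Pass to a subsequence along which $g\to g^*$ and $s/\eta\to s^*$. The section $s^*$ has no poles on $R_2$, and has polar part $g^*(v)/\zeta$ at $v\in R_1$. Since $H^0(\theta(R_1))=H^0(\theta)$, we get $g^*(v)=0$ on $R_1$. Thus all the functionals \eqref{basis} vanish on $g^*$. This contradicts $\|g^*\|=1$.

So $\beta$ has zero left kernel, and it is perfect by Lemma \ref{build}.
\end{proof}

The triples $(a,\binom{a+1}2,0)$ always occur. For them $DB$, $T$ and $B$ are themselves nets, by Theorem \ref{beil}. So $M$ is congruent to a block anti-triangular net with blocks of sizes $a$, $t$ and $a+1$. These $\lfloor(n+1)/2\rfloor$ components are the analogues of those for pencils, and are the nested compression families of \cite{Mo}. The first component of another kind is $(a,z,h)=(2,1,0)$ for $n=5$, which contains Example \ref{scroll}. Odd theta characteristics first occur for $n=6$, with the triple $(1,0,1)$. The third family of Theorem \ref{theta} first occurs for $n=10$, with the triple $(2,0,3)$.

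\section{Codimensions of the generic families}\label{codim}

The dimensions follow from Theorem \ref{lift}(i), since $\cY^\circ$ maps bijectively onto the clean nets. In the Grothendieck group we have
\[
[N_i]=n_i[\cO]-[B_i],\qquad[S^2N]=\tbinom{n+1}2[\cO]-n[B]+[\Lambda^2B].
\]
The second identity comes from the exterior square of the resolution $N\to\cO^n$ of $B$.

In the space of all $m\times n$ nets, the component attached to $\cZ_1\times\cZ_2$ therefore has codimension
\[
m\big(\chi(B_2(1))-\chi(B_1)\big)+n\big(\chi(B_1(1))-\chi(B_2)\big)-\chi(B_1\otimes B_2(1))-\dim\cZ_1-\dim\cZ_2 .
\]
In the space of symmetric nets, the component attached to $\cZ\times\Theta^h_t$ has codimension
\[
n\big(\chi(B(1))-\chi(B)\big)-\chi(\Lambda^2B(1))-\dim\cZ .
\]

For $B=I_Z(a)$ we have $\chi(B)=p+a+1$, $\chi(B(1))=p+2a+3$, $\chi(\Lambda^2B(1))=z$ and $\dim\cZ=2z-1$. In Theorem \ref{general} we also have $\chi(B_1\otimes B_2(1))=\binom{n+2}2-z-z'$. So the components in Theorems \ref{general} and \ref{quadrics} have codimensions
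\[
\binom{n+2}2-z-z'\qquad\text{and}\qquad n(a+2)+1-3z,
\]
respectively. The first is the number of coefficients of the determinant, less the number of base points. Unlike singular pencils, singular nets do not in general form an equidimensional variety.

As a check, Example \ref{scroll} gives codimension $18$ in a space of dimension $45$. This agrees with the $18$ parameters of a cubic scroll in $\PP^4$, together with the $9$ parameters of a basis of its net.

\section{Future work}\label{future}

Theorem \ref{main}(i) shows that a numerical list in every corank requires exactly the classification of the components of the stacks $\cR_c$. For symmetric nets one must also evaluate the condition in Theorem \ref{main}(ii) when $B$ has rank at least two.

Skew-symmetric nets are a natural next case. The proof of Theorem \ref{lift} adapts to them by taking anti-invariants, but one expects rank two bundles on $\Gamma$ in place of theta characteristics.

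For four or more matrices a different method seems necessary. The surjectivity in \eqref{onto} and the vanishing of $\Ext^2$ in Lemma \ref{torsion} both depend on the parameter space being a surface.

\end{document}
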